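\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Asymptotically flat exact solutions in $F(R)$ gravity and the smoothness of $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when vacuum $F(R)$ gravity has an exact static and spherically symmetric solution that is asymptotically flat and is not the Schwarzschild metric. We first give single-valued functions $F$, of class $C^1$ and with $F'>0$, each of which has an elementary black hole of every positive mass. We then prove that nothing of the kind exists once $F''$ is H\"older continuous near $R=0$ and $F'(0)\neq0$. In every such theory, the Starobinsky model included, the only asymptotically flat solution of nonzero mass that can be written with elementary functions and quadratures, in any radial coordinate, is the Schwarzschild metric. Examples show that the conditions on $F$ and on the mass cannot be dropped.
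\end{abstract}

\maketitle

\section{Introduction}

Static and spherically symmetric vacuum solutions of $F(R)$ gravity are hard to write down once the Ricci scalar is allowed to vary. Most known ones were found backwards: a function of the radius is chosen first, and $F$ is read off at the end. We begin with what this has produced so far.

Reference \cite{CB} gives a black hole for $F=R^{1+\delta}$, and references \cite{MV,SZ,AHM} reduce the field equations and obtain further solutions. Gao and Shen \cite{GS} take $F'$ to be a power of the areal radius and find a three-parameter class. Outside general relativity none of its members is asymptotically flat, and they leave other input functions to be explored. Reference \cite{CJS} looks for asymptotically flat black holes with non-constant $R$ and finds none in the models examined. References \cite{KM,NN} obtain asymptotically flat solutions by prescribing $F'$ as a function of the radius, and recover $F$ as an expansion. Reference \cite{SP} assumes corrections in powers of $1/r$, which excludes Yukawa terms, and is led to an $F$ that is not analytic at $R=0$. Pure $R^2$ gravity has exact solutions on its degenerate branch $R=0$ \cite{Ng}, and reference \cite{CBD} analyses the phase space of the power-law models. For a smooth theory with an Einstein limit, such as $F=R+R^2/6m^2$, we know of no exact asymptotically flat solution with non-constant $R$, nor of a proof that there is none.

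In this paper we determine how far the search can go for solutions of nonzero mass. In Sections II and III we construct theories that contain elementary, asymptotically flat black holes of every positive mass, with no deficit angle (Theorem~\ref{t1}). Their Einstein-frame metrics are due to Anabal\'on and Oliva \cite{An,AO}; see also \cite{CF}. What we add is that they all solve one globally defined, single-valued $F(R)$. This function is not smooth at $R=0$. Our main result, Theorem~\ref{t2} in Section IV, shows that this is forced. If $F$ is slightly better than $C^2$ and $F'(0)\ne0$, then no input function and no choice of radial coordinate gives such a solution in closed form. The theorem assumes nothing about the form of the fall-off and does not assume a horizon, so it also covers the exteriors of stars. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Exact solutions}

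\subsection{Ansatz for the metric}

With $K=F'(R)$, the vacuum equations and their trace are
\begin{equation}\label{fe}
KR_{\mu\nu}-\nabla_\mu\nabla_\nu K=\left(\tfrac12F-\Box K\right)g_{\mu\nu},\qquad 3\Box K=2F-RK .
\end{equation}
Where $K>0$ we write
\begin{equation}\label{ans}
ds^2=\frac1K\left(-h\,dt^2+\frac{d\rho^2}{h}+y^2d\Omega^2\right),\qquad K=e^{2\varphi/\sqrt3}.
\end{equation}
We take $y(\rho)$ as the input function, as in the inverse method for scalar fields \cite{BL,BS}. The functions $\varphi$, $h$ and a potential $V$ follow from
\begin{equation}\label{sys}
y''=-\varphi'^2y,\qquad \left[y^4(h/y^2)'\right]'=-2,\qquad y^2V=1-(hyy')',
\end{equation}
where a prime on these functions means $d/d\rho$. If $\varphi'\ne0$, these equations imply
\begin{equation}\label{kg}
\frac{dV}{d\varphi}=\frac{2}{y^2}\,(y^2h\varphi')'.
\end{equation}
The theory is then recovered from
\begin{equation}\label{leg}
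U(K)=2K^2V,\qquad R=\frac{dU}{dK},\qquad F=RK-U .
\end{equation}
Section III checks that this solves Eq.~\eqref{fe} whenever $R$ is strictly monotonic in $K$.

The class of \cite{GS} corresponds to $y\propto\rho^a$ with $a=(1+\alpha)^2/(4\alpha^2+2\alpha+1)$, where $\alpha$ is their exponent. A general input has two defects. The function $F$ may be multivalued, and it may depend on the integration constants, so that each solution belongs to a different theory. The next input has neither.

\subsection{Asymptotically flat solutions}

Fix $\lambda>0$ and $3/4\le b<1$, and put $\gamma=2\sqrt{b(1-b)/3}$. Let $\mathcal G(\theta)$ be the elementary function determined by
\begin{equation}\label{G}
\left[\partial_\theta^2-4b^2\right]\left[\partial_\theta^2-(2b-1)^2\right]\left[\partial_\theta^2-4(1-b)^2\right]\mathcal G=0,\qquad
\mathcal G=\frac{\theta^5}{5!}+O(\theta^6).
\end{equation}
For all real $R$ define
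\begin{equation}\label{F}
F(R)=\min_{K\ge1}\left[RK+24\lambda\gamma^2K^2\,\mathcal G\!\left(\frac{\ln K}{\gamma}\right)\right].
\end{equation}

\begin{theorem}\label{t1}
The function \eqref{F} is of class $C^1$ with $F'\ge1$. It equals $R$ for $R\ge0$ and is analytic for $R<0$. For every $q>0$ the metric
\begin{equation}\label{bh}
ds^2=x^{-\gamma}\left(-h\,dt^2+\frac{d\rho^2}{h}+\rho^2x^{2b}d\Omega^2\right),\qquad x=1+\frac q\rho,\quad \rho>0,
\end{equation}
with
\begin{equation}\label{h}
h=x^{1-2b}\left[1-\lambda q^2\Phi(x)\right],\qquad \Phi=\frac{x^{4b-1}J}{(x-1)^2},\qquad J=\int_1^x\frac{(s-1)^2}{s^{4b}}\,ds,
\end{equation}
is a vacuum solution of this theory with non-constant $R$. It is an asymptotically flat black hole with one non-degenerate horizon. Its mass takes each positive value exactly once as $q$ varies.
\end{theorem}

We derive the solution and the theory here, and the geometric properties in Section II\,D. Take $y=\rho x^b$. The first of Eqs.~\eqref{sys} is solved by $\varphi=\sqrt{b(1-b)}\,\ln x$, so that $K=x^\gamma$. Since $h=x^{1-2b}-\lambda y^2J$ and $x'=-(x-1)^2/q$, we find
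\[
y^4(h/y^2)'=-2\rho+(4b-3)q+\lambda q^3 ,
\]
which gives the second equation. In the third, the term $x^{1-2b}$ of $h$ contributes $\rho+(1-b)q$ to $hyy'$ and drops out. With $\omega=(1-b)x+b$, what remains is
\begin{equation}\label{V}
V=\lambda\left\{x^{2b-2}\left[3\omega^2-b(1-b)(x-1)^2\right]J-x^{-2b-1}(x-1)^3\omega\right\}.
\end{equation}
The constant $q$ has disappeared.

For $b>3/4$, the integral $J$ is a combination of $1$, $x^{1-4b}$, $x^{2-4b}$ and $x^{3-4b}$. The powers $x^{-2b-1}$ and $x^{3-2b}$ cancel in Eq.~\eqref{V}, leaving only $x^{\pm2b}$, $x^{\pm(2b-1)}$ and $x^{\pm(2-2b)}$. Hence $V$ solves the differential equation in \eqref{G}, with $\theta=\ln x$. Equation \eqref{kg} becomes
\[
\frac{dV}{d\theta}=-2\lambda b(1-b)\,(x-1)^4x^{-2b}\,\frac{d\Phi}{dx}.
\]
At $x=1$ we have $V=0$ and $d\Phi/dx=1/3$, so $V=-\frac2{15}\lambda b(1-b)\theta^5+O(\theta^6)$. Therefore
\[
V=-16\lambda b(1-b)\,\mathcal G(\theta),\qquad U=-24\lambda\gamma^2K^2\,\mathcal G(\ln K/\gamma).
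\]
These formulas extend to $b=3/4$ by continuity.

The Laplace transform of $\mathcal G$ is a product of three factors $(s^2-\mu^2)^{-1}$ with $\mu$ real. All Taylor coefficients of $\mathcal G$ are therefore non-negative, and
\[
\frac{d^2U}{dK^2}=-24\lambda\left(2\gamma^2\mathcal G+3\gamma\,\mathcal G_\theta+\mathcal G_{\theta\theta}\right)<0\qquad(K>1).
\]
So $R=dU/dK$ decreases strictly from $0$ to $-\infty$ as $K$ runs from $1$ to $\infty$. For $R<0$ the minimum in \eqref{F} is attained at the unique $K$ with $dU/dK=R$, which reproduces Eq.~\eqref{leg}. For $R\ge0$ it is attained at $K=1$. This proves the statements about $F$. As $R\to0^-$,
\begin{equation}\label{54}
F=R-\tfrac45\,(\gamma^3/\lambda)^{1/4}|R|^{5/4}+O(|R|^{3/2}).
\end{equation}

\subsection{An example}

For $b=3/4$ we have $\gamma=1/2$. In the coordinate $\sigma=\rho+q$ the solution is
\begin{align}
ds^2&=-\left(1-\frac q\sigma\right)N\,dt^2+\frac{d\sigma^2}{N}+\sigma(\sigma-q)\,d\Omega^2,\label{ex}\\
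N&=1+\lambda\sigma^2\left[\ln\left(1-\frac q\sigma\right)+\frac q\sigma+\frac{q^2}{2\sigma^2}\right],\qquad K=\left(1-\frac q\sigma\right)^{-1/2}.\nonumber
\end{align}
The theory is given, for $K\ge1$, by
\begin{align}
R&=-\tfrac\lambda2\left[5K^4+15K^2-21+K^{-2}-12(3K^2+1)\ln K\right],\nonumber\\
F&=-\lambda\left[2K^5+3K^3-6K+K^{-1}-12K^3\ln K\right].\label{exF}
\end{align}

\subsection{General properties: horizon, singularity and mass}

We now finish the proof of Theorem~\ref{t1}. The substitution $s=1+(x-1)\tau$ gives
\[
\Phi=\left(1-\frac1x\right)\int_0^1\tau^2\left[\frac{x}{1+(x-1)\tau}\right]^{4b}d\tau .
\]
Both factors increase with $x$, so $d\Phi/dx>0$. Also $\Phi(1)=0$, and $\Phi\to\int_0^1\tau^{2-4b}d\tau=\infty$ as $x\to\infty$, because $b\ge3/4$. Thus $h$ has exactly one zero, and it is simple. The functions $K$ and $y$ are positive and analytic there, so the metric is regular across it in ingoing null coordinates. At $\rho\to0$, inside this horizon, $R\to-\infty$.

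The areal radius $r=\rho x^{b-\gamma/2}$ increases from $0$ to $\infty$. At large $r$,
\[
g^{rr}=1-\frac{2M}{r}+O(r^{-2}),\qquad -g_{tt}=1-\frac{2(M+\gamma q)}{r}+O(r^{-2}),\qquad
M=\frac{\lambda q^3}{6}+\frac{2b-1-\gamma}{2}\,q .
\]
The spacetime is asymptotically flat and has no deficit angle. For $b\ge3/4$ we have $2b-1\ge\gamma$, since $3[(2b-1)^2-\gamma^2]=(4b-1)(4b-3)$. So $M$ increases from $0$ to $\infty$ with $q$. $\square$

\section{Checking the solutions in the Jordan frame}

It remains to justify the method of Section II\,A. The metric $\bar g=Kg$ in the brackets of \eqref{ans} has
\[
\bar R^t_t=-\frac{(y^2h')'}{2y^2},\qquad \bar R^\rho_\rho=\bar R^t_t-\frac{2hy''}{y},\qquad \bar R^\theta_\theta=\frac{1-(hyy')'}{y^2}.
\]
Equations \eqref{sys} therefore say that $\bar R_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+V\bar g_{\mu\nu}$, and Eq.~\eqref{kg} is the contracted Bianchi identity. The conformal transformation of the Ricci tensor turns these two statements into
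\[
KR_{\mu\nu}-\nabla_\mu\nabla_\nu K=\tfrac12(U+\Box K)g_{\mu\nu},\qquad 3\Box K=2K^3\frac{dV}{dK}.
\]
The trace of the first is $KR=2U+3\Box K$, and the second then gives $R=dU/dK$. With $F=RK-U$ we have $dF=K\,dR$ and $\frac12(U+\Box K)=\frac12F-\Box K$. So all components of Eq.~\eqref{fe} hold, provided $K$ is a function of $R$.

The example offers an independent check. Computing $3\Box K$ from the metric \eqref{ex}, and $2F-RK$ from \eqref{exF}, gives in both cases $-\frac32\lambda(K^2-1)(K^3-K^{-1}-4K\ln K)$.

\section{Understanding why $F$ cannot be smooth}

\subsection{Solutions in closed form}

In this section we write
\begin{equation}\label{AB}
ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2 ,
\end{equation}
and a prime on a function of the radius means $d/dr$ unless stated otherwise. Asymptotic flatness means only that $A,B\to1$ as $r\to\infty$. The mass is $M=\lim r(1-B)/2$.

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Each nonzero element has eventually a fixed sign, so each element is eventually monotonic and has a limit in $[-\infty,\infty]$.

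We say that the metric is in \emph{closed form} if there are a radial coordinate $z$, tending to $\infty$ with $r$, and Hardy fields $\mathbb R=H_0\subset H_1\subset\dots\subset H_n$ in the variable $z$, with two properties. First, $r,A,B\in H_n$. Second, each $H_j$ is algebraic over $H_{j-1}(w_j)$, where
\begin{equation}\label{step}
\frac{dw_j}{dz}=a_j\,f_j(w_j),\qquad a_j\in H_{j-1},
\end{equation}
and $f_j$ is an algebraic function with constant coefficients.

The choice $f=1$ gives $z$ itself, logarithms and all other integrals. The choice $f=w$ gives exponentials and arbitrary powers. Other choices give tangents, the Lambert function and elliptic functions. These operations may be nested any finite number of times, and $z$ need not be expressible through $r$. The Hardy condition serves to exclude oscillation at infinity. It is automatic when the $f_j$ are rational, by the following results \cite[Theorems 1 and 2]{Ro}. The real closure of a Hardy field $H$ is a Hardy field. So is $H(w)$, if $w$ is a real solution on a half-line of an equation $dw/dz=f(w)$ with $f$ a rational function over $H$. In particular the metrics of \cite{GS} and of Section II are in closed form.

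\begin{theorem}\label{t2}
Let $F$ be of class $C^{2,\epsilon}$ near $R=0$ for some $\epsilon>0$, with $F'(0)\ne0$. Let \eqref{AB} be an asymptotically flat vacuum solution in closed form. If $M\ne0$, then it is the Schwarzschild metric for all large $r$. If $F''(0)/F'(0)\le0$, the same holds without the condition on $M$.
\end{theorem}

The proof has three steps. The logarithmic derivative of $K-1$ obeys a Riccati equation up to exponentially small terms. That equation has no solution in closed form. Finally, discarding exponentially small terms from a closed form leaves a closed form.

\subsection{The scalar tail}

Normalize $F'(0)=1$. Since $dr/dz\in H_n$, the field $H_n$ is also a Hardy field in the variable $r$. If one of its elements $f$ has a finite limit, then $rf'\to0$, for otherwise $|f|$ would grow at least like $\ln r$. Hence $R\to0$ and $K\to1$.

The difference of the $tt$ and $\theta\theta$ components of \eqref{fe} is
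\[
B\left(\frac{A'}{2A}-\frac1r\right)K'=\left(R^t_t-R^\theta_\theta\right)K .
\]
The bracket on the left is nonzero for large $r$. So $K$ is obtained by one more step of the type \eqref{step}, and we may assume $K\in H_n$. Then $\Box K\to0$, and the trace equation gives $F(0)=0$. With $\chi=K-1$ we have
\[
3\Box\chi=R+O(R^2),\qquad \chi=F''(0)R+O(|R|^{1+\epsilon}).
\]

If $\chi=0$ for large $r$, then $R=0$ there. Equation \eqref{fe} gives $R_{\mu\nu}=0$, and the metric is Schwarzschild. Assume from now on that $\chi\ne0$, and put $u=\chi'/\chi\in H_n$. Then
\begin{equation}\label{tr}
B\left(u'+u^2+Pu\right)=\frac{R}{3\chi}\left[1+O(R)\right],\qquad P=\frac2r+\frac{(AB)'}{2AB}\to0 .
\end{equation}
As $\chi\to0$, the limit of $u$ lies in $[-\infty,0]$. If it is finite, then $u'\to0$. If it is $-\infty$, then $(1/u)'\to0$, so $u'=o(u^2)$. In either case the left side of \eqref{tr} is $u^2+o(1+u^2)$.

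Suppose $F''(0)=0$. Then $|R/\chi|\ge c|\chi|^{-2\nu}$ with $2\nu=\epsilon/(1+\epsilon)$ and $c>0$. Hence $u\le-c_1|\chi|^{-\nu}$ with $c_1>0$, that is, $(|\chi|^\nu)'\le-c_1\nu$. This is impossible for a positive function on a half-line.

So $F''(0)\ne0$. The right side of \eqref{tr} is then $m^2[1+O(|R|^\epsilon)]$ with $m^2=1/(3F''(0))$. This forces $m^2>0$ and $u\to-m$, where $m>0$. The last sentence of Theorem~\ref{t2} is proved.

Call $f$ \emph{small} if $|f|\le e^{-cr}$ eventually, for some $c>0$, and write $\equiv$ for equality up to small terms. In a Hardy field the derivative of a small element is small, because $f'$ has a fixed sign, $|f|=\int_r^\infty|f'|$, and $r^{-1}\ln|f'|$ has a limit. Now $\chi$, $R$ and $F(R)$ are small, so by \eqref{fe} the components $R^\mu_\nu$ are small. The identities
\[
G^t_t=-\frac{[r(1-B)]'}{r^2},\qquad G^r_r-G^t_t=\frac Br\left(\frac{A'}A-\frac{B'}B\right)
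\]
show that $M$ is finite, $B\equiv1-2M/r$ and $A'/A\equiv B'/B$. The term $O(|R|^\epsilon)$ is small as well, and here the H\"older condition is essential. Equation \eqref{tr} becomes
\begin{equation}\label{ric}
u'\equiv Q-pu-u^2,\qquad p(r)=\frac1r+\frac1{r-2M},\qquad Q(r)=\frac{m^2r}{r-2M}.
\end{equation}
We must show that this is impossible for $M\ne0$.

\subsection{The Riccati equation}

Read as an equality, \eqref{ric} is the Riccati form of the static Klein--Gordon equation on the Schwarzschild background, a confluent Heun equation \cite{DG}. The first lemma is an argument of the kind used in Kovacic's algorithm \cite{Ko}, which reference \cite{Me} applies to Schwarzschild perturbations.

\begin{lemma}\label{l1}
Let $M\ne0$ and $m>0$, and let $L\supset\mathbb C$ be an algebraically closed field, regarded as a field of constants. Then $du/dr=Q-pu-u^2$ has no solution algebraic over $L(r)$.
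\end{lemma}

\emph{Proof.} Consider a Puiseux series solution at $r=0$ with leading term $cr^s$. The term $u^2$ starts with $c^2r^{2s}$, and $u'+u/r$ with $(s+1)cr^{s-1}$. If $s\le-1$, nothing cancels the former, so $s>-1$. The same holds at $r=2M$.

A nonzero difference $d$ of two such solutions at $r=0$ would satisfy $d'/d=-1/r+o(1/r)$. It would have leading exponent $-1$, which is impossible. So there is at most one Puiseux solution at $r=0$. The conjugates of an algebraic solution are solutions, so they all coincide, and $u\in L(r)$.

This rational function has no pole at $0$ or $2M$. The equation shows that its other poles are simple with residue one, and that $u\to\mu=\pm m$ at infinity. Hence $u=\mu+S'/S$ for a polynomial $S\neq0$, and $\psi=e^{\mu r}S$ solves
\[
\left[r(r-2M)\psi'\right]'=m^2r^2\psi .
\]
This is a linear condition on $S$ with real coefficients, so we may take $S$ real. Multiply by $\psi$ and integrate, over $r\ge\max(0,2M)$ if $\mu<0$ and over $r\le\min(0,2M)$ if $\mu>0$. The boundary terms vanish, which leaves $\int[r(r-2M)\psi'^2+m^2r^2\psi^2]\,dr=0$. The integrand is non-negative, so $\psi=0$, a contradiction. $\square$

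For $M=0$ the lemma fails, since $u=-m-1/r$ is a solution.

Because the coordinate $z$ is arbitrary, we must also exclude parametric solutions. In a field with a derivation $\delta$, call a pair $(r,u)$ a \emph{solution} if $\delta r\ne0$ and $\delta u=[Q(r)-p(r)u-u^2]\,\delta r$. The next lemma is in the spirit of the work of Liouville and Singer on quadratures \cite{Si}, and uses an auxiliary derivation as in \cite{Ax}.

\begin{lemma}\label{l2}
Let $\mathbb C\subset L\subset L'$ be algebraically closed fields, with $L'$ of transcendence degree one over $L$. Let $\delta$ be a derivation of $L'$ with field of constants $\mathbb C$ and $\delta L\subset L$. Suppose that some derivation $\partial\ne0$ of $L'$ vanishes on $L$ and satisfies $[\delta,\partial]=\beta\partial$ with $\beta\in L$. If $M\ne0$ and $L'$ contains a solution, then $L$ contains a solution.
\end{lemma}

\emph{Proof.} Choose $\eta\ne0$ in $L'$ with $\delta\eta=-\beta\eta$. If there is none, adjoin a transcendental $\eta$ with this property and set $\partial\eta=0$. This adds no constants, since $L'$ is algebraically closed. In both cases $\eta\partial$ commutes with $\delta$.

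Given a solution $(r,u)$, define
\[
D=\frac{1}{\delta r}\,\delta,\qquad X=\eta\left[\partial-(\partial r)D\right].
\]
Then $Dr=1$ and $Xr=0$. The commutator $[D,X]$ is a multiple of $\delta$ and annihilates $r$, so it vanishes.

We construct $\tilde u\in L'$ such that $(r,\tilde u)$ is a solution and $X\tilde u=0$. Put $\ell=Xu$. If $\ell=0$, take $\tilde u=u$. Otherwise, apply $X$ twice to $Du=Q-pu-u^2$:
\[
D\ell=-(2u+p)\ell,\qquad D(X\ell)=-(2u+p)X\ell-2\ell^2 .
\]
Thus $I=-X\ell/(2\ell)$ satisfies $DI=\ell$, and $D(XI+I^2)=X\ell+2I\ell=0$. So $XI+I^2=c^2$ for some $c\in\mathbb C$. Since $DI\ne0$, we have $I+c\ne0$ and may put
\[
\tilde u=u+\frac{\ell}{I+c}.
\]
Direct substitution gives $D\tilde u=Q-p\tilde u-\tilde u^2$ and
\[
X\tilde u=\frac{\ell}{(I+c)^2}\left[(I+c)^2-2I(I+c)-(c^2-I^2)\right]=0 .
\]
If $\eta$ was adjoined, then $\ell,I\in\eta L'$ and $c^2\in\eta^2L'$. Hence $c=0$, and again $\tilde u\in L'$.

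The equation $X\tilde u=0$ reads $\partial\tilde u=(Q-p\tilde u-\tilde u^2)\,\partial r$. If $\partial r\ne0$, then $r$ is transcendental over $L$ and $L'$ is algebraic over $L(r)$. In that case $\tilde u$ contradicts Lemma~\ref{l1}. So $\partial r=\partial\tilde u=0$. The kernel of $\partial$ is $L$, and therefore $(r,\tilde u)$ lies in $L$. $\square$

\subsection{Discarding the small terms}

We now complete the proof of Theorem~\ref{t2}. Let $E_j$ be the real closure of $H_j$ with $i$ adjoined. It is an algebraically closed field of complex-valued germs. Let $\mathfrak m$ be the set of small elements of $E_n$, and let
\[
\mathcal O=\{f\in E_n:\ \text{for every }c>0,\ |f|\le e^{cr}\text{ eventually}\}.
\]
For $f\ne0$, the quantity $r^{-1}\ln|f|$ has a limit, by l'H\^opital's rule. So $\mathcal O$ is a valuation ring with maximal ideal $\mathfrak m$.

We have seen that $d/dr$ preserves $\mathfrak m$. It also preserves $\mathcal O$, because a real derivative of fixed sign and exponential size has an integral of exponential size. If $f\in\mathcal O$ and $f'\in\mathfrak m$, integration shows that $f$ is constant up to a small term. Hence $\mathcal O/\mathfrak m$ is a differential field with constants $\mathbb C$.

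Let $L_j$ be the image of $\mathcal O\cap E_j$ in $\mathcal O/\mathfrak m$. These fields are algebraically closed, $L_0=\mathbb C$, and $L_j$ has transcendence degree at most one over $L_{j-1}$. By \eqref{ric}, the images of $r$ and $u$ form a solution in $L_n$. We show that Lemma~\ref{l2} applies to every step with $L_j\ne L_{j-1}$.

Let $j_0$ be the first such index. Choose $\xi\in\mathcal O\cap E_{j_0}$ with non-constant image. Then $\xi'$ is a unit of $\mathcal O$, and the derivation
\[
\delta=\frac1{\xi'}\frac d{dr}=\left(\frac{d\xi}{dz}\right)^{-1}\frac d{dz}
\]
preserves $\mathcal O$, $\mathfrak m$, and every $E_j$ with $j\ge j_0$. It therefore acts on every $L_j$, with constants $\mathbb C$. Rescaling the derivation does not change the notion of a solution. At the step $j_0$ we take $\partial=\delta$ and $\beta=0$.

Now let $j>j_0$ and $L_j\ne L_{j-1}$. Then $w_j$ is transcendental over $E_{j-1}$. Let $\partial_0$ be the derivation of $E_j$ that vanishes on $E_{j-1}$ and has $\partial_0w_j=f_j(w_j)$. By \eqref{step}, $\delta w_j$ equals $f_j(w_j)$ times an element of $E_{j-1}$. So $[\delta,\partial_0]$ vanishes on $E_{j-1}$ and on $w_j$, and is zero.

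Choose $\tau\in\mathcal O\cap E_j$ whose image is not in $L_{j-1}$. This image is transcendental over $L_{j-1}$, so the valuation of a polynomial in $\tau$ over $E_{j-1}$ is the least valuation of its coefficients. Two things follow.

First, $E_{j-1}(\tau)$ has the same value group as $E_{j-1}$. This group is divisible, so the algebraic extension $E_j$ has it too. We can therefore choose $e_0\in E_{j-1}$ such that $\partial=\partial_0/e_0$ makes $\partial\tau$ a unit of $\mathcal O$.

Second, $\partial/\partial\tau$ preserves the maximal ideal in $E_{j-1}(\tau)$. We use the following result, valid in residue characteristic zero \cite[Proposition 6.2.1 and Lemma 4.4.2]{ADH}: a derivation of a valued field that preserves the maximal ideal also preserves the maximal ideal and the valuation ring of any algebraic extension. Thus $\partial=(\partial\tau)\,\partial/\partial\tau$ preserves $\mathcal O\cap E_j$ and $\mathfrak m\cap E_j$.

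Finally $[\delta,\partial]=\beta\partial$ with $\beta=-\delta e_0/e_0\in E_{j-1}$. Applying this to $\tau$ gives $\beta\,\partial\tau\in\mathcal O$, so $\beta\in\mathcal O$. Hence $\partial$ induces a nonzero derivation of $L_j$ that satisfies the hypotheses of Lemma~\ref{l2}.

If $M\ne0$, repeated use of Lemma~\ref{l2} gives a solution in $L_0=\mathbb C$. This is absurd, because a solution has $\delta r\ne0$. Theorem~\ref{t2} is proved. $\square$

\subsection{Some examples at the boundary}

The condition $F'(0)\ne0$ is needed. For $F=R^2$ every metric with $R=0$ is a solution, the Reissner--Nordstr\"om metric among them. The other two conditions are needed even in theories with $F'>0$ and $F''>0$.

\begin{theorem}\label{t3}
For every $m>0$ and every real $M$ there is an $F\in C^2(\mathbb R)$ with $F'>0$, $F''>0$ and $F=R+R^2/6m^2+o(R^2)$ that has, for large $r$, an asymptotically flat solution in closed form with mass $M$ and non-constant $R$. If $M=0$, then $F$ is of class $C^{2,\epsilon}$ near $R=0$ for every $\epsilon<1$.
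\end{theorem}

\emph{Proof.} We return to Section II\,A, with primes meaning $d/d\rho$. Let $\psi=e^{-m\rho}/\rho$, and for large $\rho$ set
\[
y=\rho-\int_\rho^\infty(s-\rho)\,s\,\psi'(s)^2ds,\qquad
\varphi=-\int_\rho^\infty\psi'(s)\sqrt{\frac{s}{y(s)}}\;ds,\qquad
h=2y^2\int_\rho^\infty\frac{s-3M}{y(s)^4}\,ds .
\]
These functions are in closed form and solve the first two of Eqs.~\eqref{sys}. Write $O_k$ for a term bounded by $e^{-km\rho}$ times a power of $\rho$. In a Hardy field such estimates may be differentiated, by l'H\^opital's rule. We have
\[
y=\rho+O_2,\qquad \varphi=\psi+O_3,\qquad h=1-2M/\rho+O_2,\qquad V=O_2 .
\]
So the metric is asymptotically flat with mass $M$. Equations \eqref{kg} and \eqref{leg} give
\[
K=1+\frac{2\psi}{\sqrt3}+O_2,\qquad R=2\sqrt3\,m^2\psi\,\Theta+O_2,\qquad
\Theta=1-2M\left(\frac1\rho+\frac1{m\rho^2}+\frac1{m^2\rho^3}\right).
\]
Therefore
\begin{equation}\label{dR}
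\frac{dR}{dK}=3m^2\left(\Theta+\frac{\psi}{\psi'}\,\Theta'\right)+O_1\ \longrightarrow\ 3m^2 .
\end{equation}
Thus $F$ is single-valued and of class $C^2$ on some interval $[0,R_0]$, with $F(0)=0$, $F'(0)=1$ and $F''>0$. Extend it by $F'=e^{R/3m^2}$ for $R<0$, and with constant $F''$ for $R>R_0$.

If $M=0$, Eq.~\eqref{dR} gives $F''=1/3m^2+O_1$. Then $F'''$ is bounded by a power of $|\ln R|$ as $R\to0^+$, and $F''$ is H\"older continuous with every exponent below one. $\square$

For $M\ne0$, Eq.~\eqref{dR} gives $F''(R)/F''(0)-1\sim2Mm/|\ln R|$. The H\"older condition fails, as Theorem~\ref{t2} requires.

\section{Conclusion and discussion}

The input-function method can produce asymptotically flat black holes with non-constant curvature. The theories \eqref{F} have one of each positive mass, in elementary functions, at the price of the term $|R|^{5/4}$ in Eq.~\eqref{54}. Some such price is unavoidable. For $F$ of class $C^{2,\epsilon}$ with $F'(0)\ne0$, and in particular for every analytic $F$ with an Einstein term, the Schwarzschild metric is the only asymptotically flat solution of nonzero mass in closed form. For example, in $R+R^2/6m^2$ gravity the exterior of a star with a nonzero Yukawa tail cannot be written with elementary functions and quadratures.

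The black holes of Section II have $F''<0$ for $R<0$ and carry a long-range scalar field. Reference \cite{AD} finds their Einstein-frame counterparts unstable, so we do not propose them as astrophysical models. Theorem~\ref{t2} also has limits. It does not cover expressions that oscillate at infinity, or that contain general Bessel, hypergeometric or Heun functions. We have not decided whether an analytic $F$ can have a non-flat, asymptotically flat solution of zero mass in closed form.

\end{document}
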